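\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\nl}{{[\peq]}}
\newcommand{\pl}{{\langle\peq\rangle}}
\newcommand{\pB}{{\langle B\rangle}}
\newcommand{\pE}{{\langle E\rangle}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Layered models and completeness in evidence logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the intended models of evidence logic, belief and plausibility are both computed from a family of evidence sets. Van Benthem, Fern\'andez-Duque and Pacuit axiomatized four classes of such models, the main step being to represent a model with primitive belief and plausibility relations as a $p$-morphic image of an intended one. We give a short, self-contained proof of their completeness theorem. Where the original construction labels each world with a Boolean function on the whole model, ours takes plain disjoint copies of the plausibility order and selects some of their upsets as evidence. The same argument yields strong completeness of the flat uniform logic for its intended models, and the finite model properties that the authors left open.
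\end{abstract}

\section{Introduction}

An agent who consults several sources may be unable to accept everything she is told. Evidence logic, introduced by van Benthem and Pacuit \cite{vBP}, records what she is told as a family of sets of worlds, and lets her believe whatever follows from each maximal consistent part of that family. Complete calculi for evidence and belief were found in \cite{vBFP12}. In \cite{vBFP}, van Benthem, Fern\'andez-Duque and Pacuit added a modality for the plausibility order induced by the evidence, and proved completeness for four logics, according to whether the models are required to be \emph{flat}, \emph{uniform}, both or neither.

The difficulty in that theorem is that a canonical model comes with belief and plausibility relations of its own, which need not be the ones its evidence induces. The remedy in \cite{vBFP} is a model on triples $(w,x,f)$, where $w$ is a world, $x$ is a tag, and $f$ ranges over all functions from worlds to $\{0,1\}$. Its order and its several families of evidence sets are defined by agreement of such functions on cones, and the induced relations are then computed by cases.

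We shall see that the functions can be dispensed with. Our models are disjoint unions of copies, or \emph{layers}, of the given order. As evidence we only admit upsets whose projection includes an old evidence set, so that half of the conditions on evidence and plausibility hold by definition. Three things remain to be checked, and each takes a few lines, both for the construction that serves the two non-flat logics and for the two that serve the flat ones. On the syntactic side, a single derivation replaces the preparatory lemmas of \cite[Section 5]{vBFP}.

Several ingredients come from earlier work. From \cite{vBFP} we keep the overall plan, the canonical evidence sets, the use of natural numbers and believed worlds as tags, and the idea of setting maximal worlds apart in a filtration. The device of obtaining a cone as the intersection of two large sets in a doubled model is due to Baltag, Bezhanishvili, \"Ozg\"un and Smets \cite{BBOS16,BBOS22} (see also \cite{Ozgun}). They use it for uniform models, in a language without the belief operator studied here. That operator is definable on finite uniform evidence models, and in this case our argument is essentially theirs. What we add is a way to make layers produce a \emph{prescribed} belief relation, which may vary from world to world and need not be determined by the order. We also observe that compactness can take the place of finiteness in the flat uniform case.

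Section \ref{logics} fixes the models and the logics, and makes a small correction to one definition of \cite{vBFP}, without which soundness fails. Section \ref{representation} contains the layered constructions. Section \ref{completeness} supplies canonical and finite models and ends with the completeness theorem, after which Section \ref{conclusion} lists some further questions. We assume only Zorn's lemma and the textbook facts about maximal consistent sets recalled in Section \ref{completeness}.

\section{Evidence models and their logics}\label{logics}

Formulas are built from atoms $p$ by the grammar
\[p\mid\neg\phi\mid\phi\wedge\psi\mid[E]\phi\mid[B]\phi\mid\nl\phi\mid[A]\phi .\]
The four modalities express evidence, belief, safe belief and global truth, and $\langle X\rangle$ abbreviates $\neg[X]\neg$.

\subsection{General models and intended models}

In a preordered set, the \emph{cone} of $w$ is $\up w=\{v\mid w\peq v\}$. An \emph{upset} is a set that includes the cone of each of its points, and $w$ is \emph{maximal} if $w\peq v$ implies $v\peq w$. Any point above a maximal point is maximal.

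\begin{definition}
A {\bf model} is a tuple $\M=\langle W,E,B,\peq,V\rangle$, where $\peq$ is a preorder on the non-empty set $W$, $V$ is a valuation, and for each $w\in W$,
\begin{enumerate}
\item $E(w)$ is a family of non-empty upsets with $W\in E(w)$, and
\item $B(w)$ is an upset.
\end{enumerate}
The truth set $\tr\phi$ is defined by the Boolean clauses together with
\[
\begin{array}{lcl}
w\models[E]\phi&\text{iff}&X\subseteq\tr\phi\text{ for some }X\in E(w),\\
w\models[B]\phi&\text{iff}&B(w)\subseteq\tr\phi,\\
w\models\nl\phi&\text{iff}&\up w\subseteq\tr\phi,\\
w\models[A]\phi&\text{iff}&W\subseteq\tr\phi.
\end{array}
\]
\end{definition}

By an \emph{evidence set} we mean a member of $E(w)$ for some $w$. In the intended semantics these sets are the only primitive structure.

\begin{definition}
An {\bf evidence model} is a triple $\N=\langle W,E,V\rangle$ in which $W\neq\varnothing$, $V$ is a valuation, and each $E(w)$ is a family of non-empty subsets of $W$ with $W\in E(w)$. A {\bf $w$-scenario} is a subfamily of $E(w)$ that is maximal among those with the finite intersection property (fip). Put
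\[B_E(w)=\bigcup\Big\{\bigcap\X\ \Big|\ \X\text{ is a $w$-scenario}\Big\},\]
and write $w\peq_E v$ if every evidence set containing $w$ contains $v$. Formulas are evaluated in the {\bf intended model} $\N^\vartriangle=\langle W,E,B_E,\peq_E,V\rangle$.
\end{definition}

This is indeed a model: evidence sets are $\peq_E$-upsets, and hence so are unions of their intersections.

\subsection{Flat, uniform and concise models}

\begin{definition}\label{classes}
A model is {\bf flat} if every member of $E(w)$ meets $B(w)$, for all $w$. It is {\bf uniform} if $E$ and $B$ are constant and every world in $B$ is maximal. It is {\bf concise} if it is uniform and every cone meets $B$.

An evidence model is {\bf flat} if all its scenarios have non-empty intersection,\footnote{This is the sense in which flatness of evidence models is used in \cite[Sections 3 and 4]{vBFP}. Our results on $\Ev_\flat$ also cover the weaker requirement that $\N^\vartriangle$ be flat, since we prove soundness for a larger class and completeness for a smaller one.} and {\bf uniform} if $E$ is constant.
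\end{definition}

A concise model is flat, because each evidence set includes a cone. Moreover, its set $B$ consists exactly of the maximal worlds: a maximal world below a point of $B$ is also above that point, and so lies in $B$.

In \cite[Section 2.4]{vBFP}, conciseness is defined by just these consequences: the model is flat and uniform, and all maximal worlds lie in $B$. Our definition adds that each world lies below a maximal one, which is automatic in finite models. Without this addition the conciseness axiom $[B]p\to\pl\nl p$ is not sound. Take $\mathbb N$ in its usual order, add a point $*$ incomparable with the rest, and put $E=\{W\}$ and $B=V(p)=\{*\}$; the axiom then fails at $0$. Completeness for our class of course implies completeness for the larger one.

\begin{lemma}\label{intended}
If an evidence model $\N$ is flat, uniform, or both, then $\N^\vartriangle$ is flat, uniform, or concise, respectively.
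\end{lemma}

\begin{proof}
By Zorn's lemma, each subfamily of $E(w)$ with the fip extends to a $w$-scenario. If $\N$ is flat and $X\in E(w)$, extending $\{X\}$ shows that $X$ meets $B_E(w)$.

If $E$ is constant then so is $B_E$. Let $v\in\bigcap\X$ for a scenario $\X$. By maximality, $\X$ is the family of all evidence sets containing $v$. If $v\peq_E u$, then $u\in\bigcap\X$ as well, so $u$ and $v$ lie in the same evidence sets and $u\peq_E v$.

Finally, if $\N$ is flat and uniform, extend $\{X\in E\mid w\in X\}$ to a scenario. Any point of its intersection lies in $B_E$ and above $w$.
\end{proof}

\subsection{The axiom systems}

The logic $\Ev$ contains the propositional tautologies, the axioms of $\mathsf{S5}$ for $[A]$, of $\mathsf{S4}$ for $\nl$ and of $\mathsf K$ for $[B]$, and the first five schemes below. Its rules are modus ponens, necessitation for $[A]$, and {\bf $E$-monotonicity}: from $\phi\to\psi$ infer $[E]\phi\to[E]\psi$. The logics $\Ev_\flat$, $\Ev_u$ and $\Ev_{\flat u}$ add the schemes marked with their subscripts.

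\begin{center}\small
\begin{tabular}{lll}
\hline
{\bf no empty evidence}&$\pE\top$&all\\
{\bf pullout}&$[E]\phi\wedge[A]\psi\leftrightarrow[E](\phi\wedge[A]\psi)$&all\\
{\bf universality}&$[A]\phi\to[X]\phi$, for $X=E,B,\peq$&all\\
{\bf plausible evidence}&$[E]\phi\to[E](\phi\wedge\nl\phi)$&all\\
{\bf $B$-monotonicity}&$[B]\phi\to[B]\nl\phi$&all\\
\hline
{\bf flatness}&$[E]\phi\to\pB\phi$&$\flat,\flat u$\\
{\bf uniformity}&$\bigcirc\phi\to[A]{\bigcirc}\phi$, for $\bigcirc=[B],\pB,[E],\pE$&$u,\flat u$\\
{\bf maximality}&$\pB(\pl\alpha\wedge\beta)\to\pB(\alpha\wedge\pl\beta)$&$u,\flat u$\\
{\bf conciseness}&$[B]\phi\to\pl\nl\phi$&$\flat u$\\
\hline
\end{tabular}
\end{center}

These are the systems of \cite{vBFP} over the full signature, and $\lambda$ will range over them. For $\lambda=\Ev,\Ev_\flat,\Ev_u,\Ev_{\flat u}$, a \emph{$\lambda$-model} is an arbitrary, flat, uniform or concise model, respectively. Likewise a \emph{$\lambda$-evidence model} is an arbitrary, flat, uniform, or flat and uniform evidence model.

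\begin{theorem}\label{sound}
Each $\lambda$ is sound for $\lambda$-models and for $\lambda$-evidence models.
\end{theorem}

\begin{proof}
By Lemma \ref{intended} it is enough to treat $\lambda$-models. The rules and the normal modal axioms are clear. {\bf No empty evidence} and {\bf pullout} hold because evidence sets are non-empty and $\tr{[A]\psi}$ is $W$ or $\varnothing$. {\bf Universality} uses $W\in E(w)$. {\bf Plausible evidence} and {\bf $B$-monotonicity} hold because an upset included in $\tr\phi$ is included in $\tr{\nl\phi}$. {\bf Flatness} and {\bf uniformity} are immediate from Definition \ref{classes}.

For {\bf maximality}, suppose that $v\in B$ satisfies $\beta$ and $u\in\up v$ satisfies $\alpha$. Then $u\in B$ and $u\peq v$, so $u$ witnesses $\pB(\alpha\wedge\pl\beta)$. For {\bf conciseness}, if $B\subseteq\tr\phi$ then any point of $\up w\cap B$ witnesses $\pl\nl\phi$ at $w$.
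\end{proof}

\section{Representation by layers}\label{representation}

We want to replace a given model by an intended one without changing the truth of any formula. The two will be related by a map of the following kind.

\begin{definition}
A surjection $\pi:W'\to W$ is a {\bf $p$-morphism} from a model $\M'$ onto a model $\M$ if $V'(p)=\pi^{-1}[V(p)]$ for all atoms $p$ and, for all $a\in W'$,
\begin{enumerate}
\item $\pi[\up a]=\up\pi(a)$ and $\pi[B'(a)]=B(\pi(a))$;
\item every member of either of the families $\{\pi[U]\mid U\in E'(a)\}$ and $E(\pi(a))$ includes a member of the other.
\end{enumerate}
\end{definition}

In this situation $a$ and $\pi(a)$ satisfy the same formulas. The induction is immediate from the truth clauses, since $U\subseteq\pi^{-1}\tr\phi$ if and only if $\pi[U]\subseteq\tr\phi$.

Fix a model $\M=\langle W,E,B,\peq,V\rangle$ and a non-empty set $I$. Let $W'=W\times I$, let $\pi$ be the projection to $W$, put $V'(p)=\pi^{-1}[V(p)]$, and order each \emph{layer} $W\times\{i\}$ separately:
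\[(x,i)\peq'(y,j)\quad\text{iff}\quad x\peq y\text{ and }i=j.\]
Cones and upsets in $W'$ refer to $\peq'$. Call $U\subseteq W'$ \emph{admissible for $w$} if it is an upset and $\pi[U]$ includes a member of $E(w)$. Such a set is non-empty, and an upset that includes a whole layer is admissible for every $w$.

\begin{definition}
A {\bf lift} of $\M$ is an evidence model $\langle W',E',V'\rangle$ such that, for all $(w,i)\in W'$, the members of $E'(w,i)$ are admissible for $w$ and
\begin{description}
\item[\textsf{evidence}] each $X\in E(w)$ equals $\pi[U]$ for some $U\in E'(w,i)$;
\item[\textsf{order}] the cone of $(w,i)$ is an intersection of evidence sets of the lift;
\item[\textsf{belief}] $\pi[B_{E'}(w,i)]=B(w)$.
\end{description}
\end{definition}

\begin{lemma}\label{lift}
If $\N$ is a lift of $\M$, then $\pi$ is a $p$-morphism from $\N^\vartriangle$ onto $\M$.
\end{lemma}

\begin{proof}
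Since evidence sets are upsets, ${\peq'}\subseteq{\peq_{E'}}$, and \textsf{order} gives the converse inclusion. So the derived order is $\peq'$, whose cones project onto cones. The condition on $B$ is \textsf{belief}, and the two halves of the condition on $E$ follow from admissibility and \textsf{evidence}.
\end{proof}

Our first lift applies to every model. To keep a world out of the derived belief set, we make its evidence run off to infinity through the layers. To put a set of worlds in, we cut it out with two evidence sets and let no evidence split it.

\begin{lemma}\label{general}
Every model has a lift, and every uniform model has a uniform lift.
\end{lemma}

\begin{proof}
Take $I=\mathbb N$. The \emph{blocks} of $B(w)$ are its connected components under the relation of comparability; they are upsets and partition $B(w)$. Let $E'(w,k)$ consist of the sets $U$ admissible for $w$ such that
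\begin{enumerate}
\item[(a)] if $(x,n)\in U$ and $x\notin B(w)$, then $(x,n+2j)\in U$ for all large enough $j$;
\item[(b)] for each block $C$ of $B(w)$, the set $C\times\{k\}$ is included in $U$ or disjoint from $U$.
\end{enumerate}
Each $E'(w,k)$ contains $W'$ and all the tails $T_n=W\times\{m\mid m>n\}$. If $\M$ is uniform, any two points of a block lie above one another, so (b) holds for every upset and $E'$ is constant.

\smallskip\noindent\textsf{evidence.} For $X\in E(w)$, the set $X\times\{m\mid m>k\}$ belongs to $E'(w,k)$.

\smallskip\noindent\textsf{order.} Let $a=(w,k)$. For $n>k$, the set $\up a\cup T_n$ includes a tail and misses layer $n$, so it belongs to $E'(w,n)$. The intersection of these sets is $\up a$.

\smallskip\noindent\textsf{belief.} Let $\X$ be a $(w,k)$-scenario and $(x,n)\in\bigcap\X$. If $x\notin B(w)$, then by (a) any finitely many members of $\X$ have a common point in $T_n$. Maximality gives $T_n\in\X$, although $(x,n)\notin T_n$. Hence $x\in B(w)$.

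Conversely, let $C$ be a block of $B(w)$. The sets
\[P=W\times\{m\mid m\equiv k\ (\mathrm{mod}\ 2)\}\quad\text{and}\quad Q=(C\times\{k\})\cup(W'\setminus P)\]
belong to $E'(w,k)$; for $Q$, note that (a) asks nothing of points of $C\times\{k\}$. The members of $E'(w,k)$ that include $P\cap Q=C\times\{k\}$ have the fip, and by (b) every other member is disjoint from $P\cap Q$. So they form a scenario, and $C\times\{k\}\subseteq B_{E'}(w,k)$.
\end{proof}

The tails prevent this lift from being flat. In the flat lifts, the layers will instead come in pairs. For $a\in W'$, let $H_a$ be the layer of $a$, and let $K_a$ be the union of $\up a$ with the other layer of the pair. Both are admissible for every world, and
\begin{equation}\label{pair}
H_a\cap K_a=\up a.
\end{equation}
This is the doubling device of \cite{BBOS22,Ozgun}. We use it first with one pair for each believed world.

\begin{lemma}\label{flat}
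Every flat model has a flat lift, which is finite if the model is.
\end{lemma}

\begin{proof}
By flatness no $B(w)$ is empty. Take $I=\big(\bigcup_w B(w)\big)\times\{0,1\}$, pairing $(v,0)$ with $(v,1)$. For $v\in B(w)$, let $\X^{w,i}_v$ be the family of sets $U$ admissible for $w$ with
\[(v,v,i)\in U\subseteq W\times\{v\}\times\{0,1\},\]
and put $E'(w,u,i)=\{W'\}\cup\bigcup_{v\in B(w)}\X^{w,i}_v$.

\smallskip\noindent\textsf{evidence.} Given $X\in E(w)$, pick $v\in X\cap B(w)$. Then $X\times\{v\}\times\{i\}\in\X^{w,i}_v$.

\smallskip\noindent\textsf{order.} Given $a=(x,v,i)$, pick $w$ with $v\in B(w)$. Then $H_a\in\X^{w,i}_v$ and $K_a\in\X^{w,1-i}_v$, and (\ref{pair}) applies.

\smallskip\noindent\textsf{belief.} Let $v\in B(w)$ and $a=(v,v,i)$. The members of $\X^{w,i}_v$ all include $\up a$, and $H_a,K_a$ are among them, so $\bigcap\X^{w,i}_v=\up a$. Sets from families with different indices $v$ are disjoint. Hence the $(w,u,i)$-scenarios are exactly the families $\{W'\}\cup\X^{w,i}_v$ with $v\in B(w)$. Their intersections are non-empty, so the lift is flat, and $\pi[B_{E'}(w,u,i)]=\bigcup_{v\in B(w)}\up v=B(w)$.
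\end{proof}

In a concise model the order determines belief, and a single pair of layers will do. Call a model \emph{compact} if $W$ carries a compact topology in which all evidence sets and all cones are closed. Finite models are compact, by the discrete topology.

\begin{lemma}\label{concise}
Every compact concise model has a flat uniform lift, which is finite if the model is.
\end{lemma}

\begin{proof}
Take $I=\{0,1\}$ with the discrete topology, and let the evidence at each point consist of all closed admissible subsets of the compact space $W\times I$. This evidence model is uniform, and it is flat by compactness. The sets $X\times\{0\}$ give \textsf{evidence}. The sets $H_a,K_a$ give \textsf{order}, so that the derived order is $\peq'$. By Lemma \ref{intended} the intended model is concise. Thus $B_{E'}$ is the set of $\peq'$-maximal points, namely $B\times I$, which gives \textsf{belief}.
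\end{proof}

Lemmas \ref{lift}--\ref{concise} together prove the representation theorem.

\begin{theorem}\label{rep}
Let $\M$ be a $\lambda$-model, assumed compact if $\lambda=\Ev_{\flat u}$. Then $\M$ is a $p$-morphic image of $\N^\vartriangle$ for some $\lambda$-evidence model $\N$. If $\M$ is finite and $\lambda$ is $\Ev_\flat$ or $\Ev_{\flat u}$, then $\N$ can be chosen finite.
\end{theorem}

\section{Completeness}\label{completeness}

It remains to find $\lambda$-models to which Theorem \ref{rep} can be applied.

\subsection{Canonical models}

Fix $\lambda$, and call a maximal $\lambda$-consistent set a \emph{type}. For a type $\Gamma$ write $\Gamma^X=\{\phi\mid[X]\phi\in\Gamma\}$. The operators $[A]$, $[B]$ and $\nl$ are normal, as necessitation for the last two follows from {\bf universality}. We use three standard facts \cite[Chapter 4]{BdRV}. Every consistent set extends to a type. For normal $[X]$, we have $[X]\phi\in\Gamma$ if and only if $\phi$ belongs to every type including $\Gamma^X$. Lastly, the relation $\Gamma^X\subseteq\Delta$ between types is a preorder if $[X]$ obeys $\mathsf{S4}$, and an equivalence relation if it obeys $\mathsf{S5}$.

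\begin{definition}
Given a type $\Phi$, let $W$ be the set of types including $\Phi^A$, and write $|\phi|=\{\Gamma\in W\mid\phi\in\Gamma\}$. The structure $\M_\Phi$ on $W$ is given by
\[
\begin{array}{ll}
E(\Gamma)=\big\{\,|\nl\alpha|\ \big|\ [E]\alpha\in\Gamma\,\big\},\quad&
B(\Gamma)=\{\Delta\in W\mid\Gamma^B\subseteq\Delta\},\\[3pt]
\Gamma\peq\Delta\ \text{ iff }\ \Gamma^\peq\subseteq\Delta,&
V(p)=|p|.
\end{array}
\]
\end{definition}

By $\mathsf{S5}$, we have $\Phi\in W$ and $\Gamma^A=\Phi^A$ for all $\Gamma\in W$. By {\bf universality}, every type including $\Gamma^B$ or $\Gamma^\peq$ then lies in $W$ as well.

\begin{proposition}[Truth Lemma]\label{truth}
$\M_\Phi$ is a model, and $\tr\phi=|\phi|$ for every formula $\phi$.
\end{proposition}

\begin{proof}
We first show that, for $\Gamma\in W$,
\begin{equation}\label{Ecase}
[E]\phi\in\Gamma\quad\text{iff}\quad X\subseteq|\phi|\text{ for some }X\in E(\Gamma).
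\end{equation}
From left to right, take $X=|\nl\phi|$. For the converse, let $[E]\alpha\in\Gamma$ and $|\nl\alpha|\subseteq|\phi|$. Then $[A](\nl\alpha\to\phi)\in\Gamma$. By {\bf plausible evidence} and {\bf pullout},
\[[E]\big(\alpha\wedge\nl\alpha\wedge[A](\nl\alpha\to\phi)\big)\in\Gamma,\]
and {\bf $E$-monotonicity} yields $[E]\phi\in\Gamma$.

By $\mathsf{S4}$, the relation $\peq$ is a preorder and each $|\nl\alpha|$ is an upset. Since $[E]\neg\top\notin\Gamma$, (\ref{Ecase}) gives $\varnothing\notin E(\Gamma)$. Since $[E]\top\in\Gamma$ by {\bf universality}, $W=|\nl\top|\in E(\Gamma)$. By {\bf $B$-monotonicity} and $\nl\phi\to\phi$, the set $B(\Gamma)$ is the intersection of the upsets $|\nl\phi|$ with $\phi\in\Gamma^B$. Thus $\M_\Phi$ is a model.

The equality $\tr\phi=|\phi|$ follows by induction, using (\ref{Ecase}) for $[E]$ and the facts recalled above for the three normal operators.
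\end{proof}

\begin{lemma}\label{canon}
$\M_\Phi$ is a compact $\lambda$-model.
\end{lemma}

\begin{proof}
Take the sets $|\phi|$ as a base for the closed sets. If $\{|\phi|\mid\phi\in\Theta\}$ has the fip, then $\Theta\cup\Phi^A$ is consistent and extends to a type, so this topology is compact. Evidence sets are closed, and so is each cone $\up\Gamma=\bigcap\{|\phi|\mid\phi\in\Gamma^\peq\}$. We now turn to the additional axioms of $\lambda$, which hold throughout $\M_\Phi$ by the Truth Lemma.

Suppose that $\lambda$ contains {\bf flatness}. If $[E]\alpha\in\Gamma$, then $\Gamma$ satisfies $[E]\nl\alpha$ and hence $\pB\nl\alpha$. So $|\nl\alpha|$ meets $B(\Gamma)$.

Suppose that $\lambda$ contains {\bf uniformity} and {\bf maximality}. By the former, all types in $W$ have the same $\Gamma^E$ and $\Gamma^B$, so $E$ and $B$ are constant. The latter has the instance
\[\pB(\pl\nl\phi\wedge\neg\phi)\to\pB(\nl\phi\wedge\pl\neg\phi),\]
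whose consequent is unsatisfiable. So $\pl\nl\phi\to\phi$ holds at each $\Gamma\in B$. For such $\Gamma$, it follows from $\Gamma\peq\Delta$ that $\Delta^\peq\subseteq\Gamma$, which says that $\Gamma$ is maximal.

Finally, suppose that $\lambda$ contains {\bf conciseness}. Then $\up\Gamma$ meets $|\phi|$ for each $\phi\in\Gamma^B$. As $\Gamma^B$ is closed under conjunction, compactness shows that $\up\Gamma$ meets the intersection of these sets, which is $B$.
\end{proof}

\subsection{Finite models}

For finite models we use the transitive filtration \cite[Section 2.3]{BdRV}, adjusted so that maximal worlds stay maximal.

\begin{lemma}\label{filter}
A formula satisfiable in a $\lambda$-model is satisfiable in a finite $\lambda$-model.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of its subformulas and $\M$ a $\lambda$-model satisfying it. Put $t(w)=\{\psi\in\Sigma\mid w\models\nl\psi\}$. Identify two worlds if they agree on $\Sigma$, on $t$, and on whether they are maximal. This leaves finitely many classes $\bar w$. Define $\bar w\sqsubseteq\bar v$ to mean that
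\begin{center}
$t(w)\subseteq t(v)$, and if $w$ is maximal, then $v$ is maximal and $t(w)=t(v)$.
\end{center}
This is a preorder, the map $w\mapsto\bar w$ is monotone, and it sends maximal worlds to maximal classes. For $X\subseteq W$, let $X^*$ be the $\sqsubseteq$-upset generated by $\{\bar x\mid x\in X\}$. Choose a representative $w$ in each class and put
\[E^*(\bar w)=\{X^*\mid X\in E(w)\},\qquad B^*(\bar w)=B(w)^*.\]
With the valuation $p\mapsto\{\bar x\mid x\in V(p)\}$ we obtain a finite model $\M^*$. Its domain is $W^*$, and by monotonicity the cone of $\bar w$ is $(\up w)^*$. If $X$ meets $Y$ then $X^*$ meets $Y^*$, and if $X$ consists of maximal points then so does $X^*$. Hence $\M^*$ is flat, uniform or concise whenever $\M$ is.

We show by induction on $\psi\in\Sigma$ that $w\models\psi$ if and only if $\bar w\models\psi$. Only the modal steps need comment. If the claim holds for $\psi$, then for every upset $X\subseteq W$,
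\[X\subseteq\tr\psi_{\M}\quad\text{iff}\quad X^*\subseteq\tr\psi_{\M^*}.\]
Indeed, the left side gives $\psi\in t(x)$ for all $x\in X$, so $\psi\in t(y)$ and $y\models\psi$ whenever $\bar y\in X^*$. The converse holds because $\bar x\in X^*$ for $x\in X$. Taking for $X$ the sets $W$, $\up w$, $B(w)$ and the members of $E(w)$ settles all four modal steps at each representative $w$. This suffices, since identified worlds agree on $\Sigma$.
\end{proof}

\subsection{The completeness theorem}

A logic is \emph{strongly complete} for a class if every consistent set of formulas holds at a world of some member of the class, and \emph{weakly complete} if this is so for single formulas.

\begin{theorem}\label{main}
Let $\lambda$ be any of $\Ev$, $\Ev_\flat$, $\Ev_u$, $\Ev_{\flat u}$.
\begin{enumerate}
\item $\lambda$ is sound and strongly complete for $\lambda$-models, and weakly complete for finite $\lambda$-models.
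\item $\lambda$ is sound and strongly complete for $\lambda$-evidence models.
\item If $\lambda$ is $\Ev_\flat$ or $\Ev_{\flat u}$, it is sound and weakly complete for finite $\lambda$-evidence models.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness is Theorem \ref{sound}. A consistent set extends to a type $\Phi$, and so holds at the world $\Phi$ of the compact $\lambda$-model $\M_\Phi$, by Proposition \ref{truth} and Lemma \ref{canon}. By Lemma \ref{filter}, a consistent formula therefore holds at a world of a finite $\lambda$-model. This proves (1). Applying Theorem \ref{rep} to $\M_\Phi$ gives (2), and applying it to the finite model gives (3).
\end{proof}

With conciseness understood as in Definition \ref{classes}, this includes the whole of the completeness theorem in \cite[Section 6.1]{vBFP}.\footnote{The first item of that theorem lists $\Ev$, $\Ev_\flat$ and $\Ev_{\flat u}$, while its proof and the questions following it indicate that $\Ev_u$ is meant in place of $\Ev_{\flat u}$. Item (2) covers both readings.} It also answers the questions raised there: $\Ev$ and $\Ev_u$ are weakly complete for their finite general models, $\Ev_\flat$ is weakly complete for finite evidence models, and $\Ev_{\flat u}$ is strongly complete for its evidence models.

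\section{Concluding remarks}\label{conclusion}

To derive belief and plausibility from evidence, one never has to alter the shape of the plausibility order; it is enough to repeat it. Countably many copies suffice for $\Ev$ and $\Ev_u$, two for each believed world suffice for $\Ev_\flat$, and two in all suffice for $\Ev_{\flat u}$. Two directions seem worth pursuing.

\begin{itemize}
\item \emph{Size of models}: Our lifts of a flat or concise model with $n$ worlds have at most $2n^2$ or $2n$ worlds, respectively, whereas those of \cite{vBFP} carry a factor $2^n$. Upper bounds on the size of general models therefore transfer to intended ones at polynomial cost. What are the best such bounds?

\item \emph{Richer languages}: The dynamic logics of \cite{vBP} call for conditional beliefs, defined from scenarios relativized to a proposition. Our lifts control only the unrelativized scenarios. Can layers be chosen so as to control the relativized ones as well?
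\end{itemize}

\end{document}
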